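\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Aut}{\mathop{\sf Aut}\nolimits}
\newcommand{\Hom}{\mathop{\sf Hom}\nolimits}
\newcommand{\tr}{\mathop{\sf tr}\nolimits}
\newcommand{\rk}{\mathop{\sf rk}\nolimits}
\newcommand{\cyc}{\mathop{\sf cyc}\nolimits}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Hurwitz numbers and subgroup growth]
{Hurwitz numbers of surfaces with mirror boundary and subgroup growth of non-Euclidean crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Subgroups of finite index in a cocompact discrete group $\Gamma$ of isometries of the hyperbolic plane were counted by Liebeck and Shalev and by M\"uller and Schlage-Puchta when $\Gamma$ contains no reflections. We treat all groups with reflections.

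Let $2\pi\mu$ be the covolume of $\Gamma$. We prove that the number of subgroups of index $n$ is $(n!)^{\mu}\exp O(n^{1-\delta})$ for some $\delta>0$. For all but an exponentially small proportion of these subgroups, $\Gamma$ acts on the cosets as the alternating or symmetric group. For torsion-free subgroups we find an explicit asymptotic equivalent. In particular, we count asymptotically the maps of any hyperbolic type on non-orientable surfaces.

The proofs use the expression of Hurwitz numbers of surfaces with boundary through the Cardy-Frobenius algebra of a group action, together with a new estimate for zonal spherical functions of symmetric groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines the subgroup growth of the non-Euclidean crystallographic groups (NEC groups for short) that contain reflections. An NEC group is a discrete cocompact group $\Gamma$ of isometries of the hyperbolic plane. We write $2\pi\mu$ for its covolume and $s_n(\Gamma)$ for the number of its subgroups of index $n$.

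If $\Gamma$ has no reflections, then the quotient of the plane is a closed surface with cone points. Subgroups correspond to branched coverings of this surface, so $s_n(\Gamma)$ is expressed through classical Hurwitz numbers, and hence through characters of the symmetric group $S_n$. The asymptotic analysis was carried out by M\"uller and Puchta \cite{MP} for surface groups, and by Liebeck and Shalev \cite{LS} and M\"uller and Schlage-Puchta \cite{MSP} in general. Its main conclusions are that $s_n(\Gamma)$ equals $(n!)^\mu$ up to a subexponential factor and that almost all subgroups of large index are maximal.

Those works allow non-orientable quotients, but the presentations treated in them contain no reflections. Thus they leave out, for instance, every group generated by the reflections in the sides of a triangle. Passing to the orientation-preserving subgroup does not fill the gap: as we shall see, it contains only an exponentially small part of all subgroups. The closest earlier result that we know is due to Baik, Petri and Raimbault \cite{BPR}. Their work on right-angled Coxeter groups gives $\log s_n(\Gamma)\sim\mu n\log n$ for the reflection groups of right-angled polygons.

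We prove that for every NEC group with reflections there are $C,\delta>0$ such that for all large $n$
$$n^{-C}(n!)^{\mu}\le s_n(\Gamma)\le (n!)^{\mu}\exp(Cn^{1-\delta})$$
(theorem \ref{growth}). The proportion of subgroups of index $n$ whose coset action is neither $A_n$ nor $S_n$ is at most $2^{-\mu n+o(n)}$ (theorem \ref{maximal}). The number of torsion-free subgroups of index $n$, for $n$ satisfying the necessary divisibility conditions, is asymptotic to
$$n\,(2\pi n)^{-\chi(\Omega)/2}\Big(\prod m\Big)^{1/2}(n/e)^{\mu n}$$
(theorem \ref{free}). Here $\Omega$ is the quotient surface and $m$ runs over the orders of its cone points and corners. We do not obtain an asymptotic equivalent for $s_n(\Gamma)$ itself.

The starting point is an idea of Alexeevski and Natanzon \cite{AN1,AN2}. They showed that Hurwitz numbers of surfaces with boundary can be computed by cutting the surface, in an algebra attached to an action of a finite group on a finite set $X$. An interior marked point contributes a class sum of the group. A boundary marked point contributes an intertwining operator of the permutation module of $X$. We apply this to $S_n$ acting on involutions, and on involutions with numbered fixed points.

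Three further steps lead from this exact formula to asymptotics. First, characters are replaced at a corner by zonal spherical functions. We show that bounds for characters, such as those of Fomin and Lulov \cite{FL} or Larsen and Shalev \cite{LaS}, transfer to these functions. Second, the resulting estimate loses an exponential factor for coverings with a long boundary. We recover it by gluing pieces of the boundary to each other in all possible ways. Third, coverings of odd degree necessarily have a boundary. To count them we prescribe the boundary and estimate the small representations separately. This last step is in the spirit of Magee and Puder \cite{MaP} and Cassidy \cite{C}. Maximality is then deduced by the usual separation of imprimitive and primitive actions, as in \cite{LS}.

In section \ref{coverings} we describe coverings, their local invariants and the formula for Hurwitz numbers. In section \ref{estimates} the terms of that formula are estimated. In section \ref{gluing} we glue the boundary and obtain the upper bound. In section \ref{defects} we find the asymptotics of Hurwitz numbers with a prescribed boundary. The theorems on subgroups are proved in section \ref{subgroups}.

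Throughout, $C$ denotes positive constants, which may change from line to line and never depend on $n$ or on a representation of $S_n$. The identity permutation counts as an involution.

\section{Coverings of surfaces with mirror boundary}
\label{coverings}

\subsection{NEC groups and coverings}

Let $\Gamma$ be an NEC group. The quotient $\Omega$ of the plane by $\Gamma$ is a compact connected surface, and $\partial\Omega\ne\emptyset$ exactly when $\Gamma$ contains reflections. We mark the cone points $p$, of angles $2\pi/m_p$, and the corners $q$, of angles $\pi/m_q$. On each boundary contour without corners we mark one point $q$ and put $m_q=1$. The numbers $m_p,m_q$ are the \textit{orders} of the marked points. The total number of marked points is denoted by $r$. They divide $\partial\Omega$ into \textit{sides}. By the Gauss--Bonnet formula,
\begin{equation}\label{mu}
\mu=-\chi(\Omega)+\sum_p\Big(1-\frac1{m_p}\Big)+\frac12\sum_q\Big(1-\frac1{m_q}\Big)>0 .
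\end{equation}

We use the standard presentation of $\Gamma$ \cite{W,Mb}. There is a generator $z_p$ for each cone point. A contour with consecutive marked points $q_1,\dots,q_s$ has generators $c_0,\dots,c_s$ and $\gamma$. The generator $c_i$ belongs to the side from $q_i$ to $q_{i+1}$, indices being taken modulo $s$, so $c_0$ and $c_s$ belong to the same side. Finally there are generators $a_1,\dots,a_g$, where $2-g$ is the Euler characteristic of $\Omega$ with its contours capped by discs. The relations are
\begin{gather}
c_i^2=1,\qquad c_s=\gamma^{-1}c_0\gamma,\qquad
W(a_1,\dots,a_g)\prod_p z_p\prod_{\rm contours}\gamma=1,\label{rel1}\\
z_p^{m_p}=1,\qquad (c_{i-1}c_i)^{m_{q_i}}=1.\label{rel2}
\end{gather}
Here $W=[a_1,a_2]\cdots[a_{g-1},a_g]$ if $\Omega$ is orientable, and $W=a_1^2\cdots a_g^2$ otherwise.

By \textit{a covering of degree $n$} we mean an assignment of elements of $S_n$ to the generators that satisfies (\ref{rel1}). The numbers $1,\dots,n$ are its \textit{sheets}. It is \textit{connected} if the permutations generate a transitive group, and it is \textit{a $\Gamma$-covering} if (\ref{rel2}) also holds. Taking the stabilizer of the first sheet is an $(n-1)!$-to-one map from connected $\Gamma$-coverings onto subgroups of index $n$.

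\subsection{Local invariants and the boundary graph}
\label{local}

Consider a covering. The orbits of $z_p$ are called the \textit{cycles} over $p$. The \textit{length} of such a cycle is its number of sheets.

Over $q=q_i$ we have a pair of involutions $(x,y)=(c_{i-1},c_i)$. An orbit of this pair is of one of two kinds.
\begin{itemize}
\item \textit{A cycle of length $\ell$} has $2\ell$ sheets, none of them fixed by $x$ or $y$.
\item \textit{A path of length $\ell$} has $\ell$ sheets and two \textit{ends}. An end is a sheet together with one of the involutions $x,y$ that fixes it. The ends belong to different involutions if $\ell$ is odd, and to the same involution if $\ell$ is even.
\end{itemize}
Relations (\ref{rel2}) say that over a point of order $m$ all lengths divide $m$.

An orbit of length $\ell$ over a point of order $m$ is called \textit{flat} if $\ell=m$ and \textit{singular} otherwise. Its \textit{curvature} is $1-\ell/m$ for a cycle and $\frac12(1-\ell/m)$ for a path. A sheet is \textit{exceptional} at a marked point if it does not lie in a flat cycle over that point.

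The \textit{boundary graph} of the covering has the paths as its vertices. Its edges over the side of $c_i$ are the fixed points of $c_i$; those of $c_0$ and $c_s$ are identified by means of $\gamma$. Such an edge is an end of one path over $q_i$ and an end of one path over $q_{i+1}$, and it joins these paths. Every vertex has degree two. So the boundary graph is a union of circles mapped to $\partial\Omega$. At a vertex of odd length the map passes through the marked point, and at a vertex of even length it turns back.

\subsection{Formula for Hurwitz numbers}
\label{hurwitz}

Let $X$ be one of two $S_n$-sets: the set $X^\circ$ of involutions, or the set $X^\bullet$ of involutions with a numbering of their fixed points. \textit{An $X$-covering} is a covering together with elements $\xi_i\in X$ lying over the involutions $c_i$, such that $\xi_s=\gamma^{-1}\xi_0$ on each contour. Thus an $X^\circ$-covering is just a covering. An $X^\bullet$-covering also has a numbering of the edges of the boundary graph over each side.

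In the terminology of \cite{AN2}, the \textit{field} at $p$ is the conjugacy class $\alpha_p$ of $z_p$, and the field at $q_i$ is the $S_n$-orbit $\beta_{q_i}$ of $(\xi_{i-1},\xi_i)$. We write $\Aut\xi$ for the stabilizer of $\xi$ in $S_n$, and $\Aut\alpha$, $\Aut\beta$ for the stabilizers of representatives. The \textit{Hurwitz number} $\HH$ of a set of fields is the number of $X$-coverings with these fields, connected or not, divided by $n!$.

We only consider sets of fields in which the two fields at the endpoints of any side prescribe the same orbit in $X$ for that side. On each contour choose representatives $x_0,\dots,x_{s-1},x_s=x_0\in X$ of these orbits, and permutations $g_i$ with $(x_{i-1},g_ix_i)\in\beta_{q_i}$.

For a partition $\lambda$ of $n$, let $V_\lambda$ be the corresponding unitary irreducible representation, with character $\chi_\lambda$ and dimension $d_\lambda$. Let $P_\xi$ be the operator of averaging over $\Aut\xi$. For each contour put
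$$\tau(\lambda)=\tr_{V_\lambda}(P_{x_0}g_1P_{x_1}g_2\cdots P_{x_{s-1}}g_s).$$

The next lemma is the formula of \cite{AN1,AN2} for the action of $S_n$ on $X$, written in terms of irreducible representations. We include a proof to fix the normalization.

\begin{lemma}\label{formula}
We have
\begin{equation}\label{sum}
\HH=M\sum_{\lambda}d_\lambda^{\chi(\Omega)}\prod_p\frac{\chi_\lambda(\alpha_p)}{d_\lambda}
\prod_{\rm contours}\tau(\lambda),
\end{equation}
where
$$M=(n!)^{-\chi(\Omega)}\prod_p\frac{n!}{|\Aut\alpha_p|}\cdot
\frac{\prod_{\rm sides}|\Aut x_i|}{\prod_q|\Aut\beta_q|}.$$
The term of the sum with $\lambda=(n)$ equals $1$.
\end{lemma}

\begin{proof}
Fix a contour. There are $n!/|\Aut x_0|$ choices of $\xi_0$, then $|\Aut x_{i-1}|/|\Aut\beta_{q_i}|$ choices of each $\xi_i$, and $|\Aut x_0|$ choices of $\gamma$. A uniformly distributed choice is obtained as follows. Take independent uniform $w_0\in S_n$ and $h_i\in\Aut x_i$, and put
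$$w_i=w_{i-1}h_{i-1}g_i,\qquad \xi_i=w_ix_i,\qquad \gamma^{-1}=w_sh_sw_0^{-1}.$$
The distribution of $\gamma$ is invariant under conjugation, and $\gamma$ is conjugate to $h_0g_1h_1\cdots g_sh_s$. Hence the mean of $\gamma$ acts on $V_\lambda$ as the scalar $\tau(\lambda)/d_\lambda$. The mean of $z_p$ acts as $\chi_\lambda(\alpha_p)/d_\lambda$.

All representations of $S_n$ are real. By the formulas of Frobenius and Schur, the equation $W(a_1,\dots,a_g)\,w=1$ therefore has $(n!)^{g-1}\sum_\lambda d_\lambda^{1-g}\chi_\lambda(w)$ solutions. Summing over the choices of the other generators gives (\ref{sum}).
\end{proof}

For a boundary field $\beta$ with representative $(\xi,\eta)$, let $\|\beta\|_\lambda\le1$ be the operator norm of $P_\xi P_\eta$ on $V_\lambda$. Then
\begin{equation}\label{trace}
|\tau(\lambda)|\le \rk(P_{x_0}|_{V_\lambda})\prod_{i=1}^s\|\beta_{q_i}\|_\lambda .
\end{equation}

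\section{Estimates for fields and Hurwitz numbers}
\label{estimates}

\subsection{Facts about symmetric groups}

We use the following known results.

\smallskip
(F1) For every $\varepsilon>0$ the sums $\sum_{\lambda\vdash n}d_\lambda^{-\varepsilon}$ are bounded in $n$ \cite[Theorem 1.1]{LS}.

\smallskip
(F2) If all cycles of $\pi\in S_n$ have length $\ell$, then $|\chi_\lambda(\pi)|\le C_\ell\, n^{1/2}d_\lambda^{1/\ell}$ \cite{FL}.

\smallskip
(F3) Let $x\in S_{2N}$ be an involution without fixed points. The space of $\Aut x$-invariants in any $V_\lambda$ has dimension at most one. The orbit of a pair $(x,y)$ of such involutions is determined by the partition $\rho$ of $N$ formed by the lengths of its cycles. For given $x$, the number of $y$ with a given $\rho$ is $2^{N-\cyc\rho}$ times the size of the class $\rho$ in $S_N$, where $\cyc\rho$ is the number of parts \cite[VII.2]{Mac}.

\smallskip
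(F4) Call $j=n-\lambda_1$ the \textit{level} of $\lambda$. Let $W_j$ be the space of functions on $j$-tuples of distinct sheets. Then $V_\lambda$ occurs in $W_j$ and not in $W_{j-1}$. If all rows but the first are fixed, then $d_\lambda\asymp n^j$. Moreover, $\chi_\lambda$ is then a fixed polynomial in the numbers of cycles of lengths $1,2,\dots$, of degree at most $j$ when the number of $i$-cycles is given degree $i$ \cite[I.6, I.7]{Mac}.

\smallskip
(F5) For every $A$ there is $j_0$ such that $d_\lambda\ge n^A$ whenever $n$ is large and both the first row and the first column of $\lambda$ are shorter than $n-j_0$ \cite{R}.

\smallskip
(F6) By Frobenius reciprocity, each irreducible constituent of the restriction of $V_\lambda$ to a subgroup of index $h$ has dimension at least $d_\lambda/h$. So there are at most $h$ constituents, counted with multiplicity.

\smallskip
Suppose that $\xi$ has $k$ fixed points. Apply (F6) to $S_{n-k}\times S_k$ or to $S_{n-k}$, and then (F3). This gives
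\begin{equation}\label{rank}
\rk(P_\xi|_{V_\lambda})\le\binom nk\quad(\xi\in X^\circ),\qquad
\rk(P_\xi|_{V_\lambda})\le n^k\quad(\xi\in X^\bullet).
\end{equation}

\subsection{Zonal spherical functions}

Let $n=2N$, let $x$ have no fixed points, and suppose that $V_\lambda$ contains an $\Aut x$-invariant unit vector $v$. The \textit{zonal spherical function} $\omega_\lambda(g)=\langle gv,v\rangle$ is real and depends only on the partition $\rho$ attached to the pair $(x,gxg^{-1})$. The field $\beta$ of this pair satisfies $\|\beta\|_\lambda=|\omega_\lambda(\rho)|$. If there is no invariant vector, then $\|\beta\|_\lambda=0$.

\begin{theorem}\label{zonal}
For every $0<\varepsilon<1$ there is $C$ with the following property. Let $\rho\vdash N$ and $0\le\theta\le1$, and suppose that $|\chi_\nu(\rho)|\le Kd_\nu^{\theta}$ for all $\nu\vdash N$. Then every zonal spherical function of $S_{2N}$ satisfies
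$$|\omega_\lambda(\rho)|\le K(2N)^C\,d_\lambda^{-(1-\theta)/2+\varepsilon}.$$
\end{theorem}

\begin{proof}
Write $\omega=\omega_\lambda$ and $d=d_\lambda$. Choose one sheet in each transposition of $x$. Let $S_N$ permute the chosen sheets and fix the others. For $\pi\in S_N$, the partition attached to $(x,\pi x\pi^{-1})$ is the cycle type of $\pi$. So the restriction of $\omega$ to $S_N$ is a positive definite class function with $\omega(1)=1$. Therefore
$$\omega(\pi)=\sum_{\nu\vdash N}w_\nu\frac{\chi_\nu(\pi)}{d_\nu},\qquad w_\nu\ge0,\qquad\sum_\nu w_\nu=1 .$$
We show that small representations $\nu$ carry little weight.

Let $\mathbb E$ denote the mean over $\pi\in S_N$. By Schur orthogonality, the sum of $\omega^2$ over all involutions $y$ without fixed points is $(2N-1)!!/d$, which is at most $2^NN!/d$. By (F3) this means that $\mathbb E(2^{-\cyc\pi}\omega^2)\le1/d$. For the integer $u=\lceil2^{1/\varepsilon}\rceil$ we have
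$$\mathbb E(u^{\cyc\pi})=\binom{N+u-1}{N}\le(2N)^u.$$
Since $|\omega|\le1$, H\"older's inequality gives
$$\sum_\nu\Big(\frac{w_\nu}{d_\nu}\Big)^2=\mathbb E(\omega^2)\le
\big(\mathbb E(2^{-\cyc\pi}\omega^2)\big)^{1-\varepsilon}\big(\mathbb E(u^{\cyc\pi})\big)^{\varepsilon}
\le(2N)^ud^{-1+\varepsilon}.$$

Now $|\omega(\rho)|\le K\sum_\nu w_\nu d_\nu^{\theta-1}$. In this sum the terms with $d_\nu\ge\sqrt d$ add up to at most $d^{-(1-\theta)/2}$. The other terms add up to at most
$$(2N)^{u/2}d^{(-1+\varepsilon)/2}\sum_{d_\nu<\sqrt d}d_\nu^{\theta}
\le(2N)^{u/2}d^{-(1-\theta)/2+\varepsilon}\sum_\nu d_\nu^{-\varepsilon}.$$
It remains to apply (F1).
\end{proof}

\subsection{Fields with exceptional sheets}

Call a field at a point of order $m$ \textit{short} if its cycles have length at most $m$ and its paths have length at most $2m$. For $0\le t\le n$ put
$$\Lambda=\Lambda(n,t)=\log(2n)+t\log(en/t),$$
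the second term being $0$ for $t=0$. This is an increasing function of $t$.

\begin{lemma}\label{field}
Let $X=X^\circ$ and $0<\varepsilon<1$. Consider a short field $\alpha$ or $\beta$ at a point of order $m$, with at most $t$ exceptional sheets. Let $\kappa$ be the total curvature of its cycles. Then, respectively,
$$\frac{|\chi_\lambda(\alpha)|}{d_\lambda}\le e^{C\Lambda}n^{\kappa/2}d_\lambda^{-(1-1/m)},\qquad
\|\beta\|_\lambda\le e^{C\Lambda}n^{\kappa/2}d_\lambda^{-(1-1/m)/2+\varepsilon},$$
where $C$ depends only on $m$ and $\varepsilon$. For $X=X^\bullet$ and bounded $t$ we have $\|\beta\|_\lambda\le (2n)^Cd_\lambda^{-(1-1/m)/2+\varepsilon}$, with $C$ depending also on the bound for $t$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\beta$. Divide the sheets into \textit{blocks}, each block being the union of all orbits of one isomorphism type. The number of blocks is bounded. So the product $Y$ of their symmetric groups has index at most $e^{C\Lambda}$ in $S_n$.

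Replacing $\Aut x$ and $\Aut y$ by their intersections with $Y$ enlarges the spaces of invariants, and so cannot decrease the norm of the product of the projections. Hence
\begin{equation}\label{blocks}
\|\beta\|_\lambda\le\max\prod_i\|\beta_i\|_{\nu_i}.
\end{equation}
Here $\beta_i$ are the restrictions of $\beta$ to the blocks, and the maximum is over the constituents $\bigotimes V_{\nu_i}$ of the restriction of $V_\lambda$ to $Y$. By (F6),
$$e^{-C\Lambda}d_\lambda\le\prod_i d_{\nu_i}\le d_\lambda.$$
It is thus enough to prove the estimate for each block, with $d_\lambda$ replaced by $d_\nu$ and with the same $n$ and $\Lambda$.

Let the block consist of $a$ cycles of length $\ell\le m$. By (F2) and theorem \ref{zonal}, its norm is at most $n^Cd_\nu^{-(1-1/\ell)/2+\varepsilon}$. Since $d_\nu^2\le(2\ell a)!\le n^{2\ell a}$, we have
$$d_\nu^{(1/\ell-1/m)/2}\le n^{a(1-\ell/m)/2}.$$
This gives the required bound, because $a(1-\ell/m)$ is the curvature of the block.

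Let the block consist of $a$ isomorphic paths of length $\ell$. Identify it with $\{1,\dots,\ell\}\times\{1,\dots,a\}$, where $x$ and $y$ act on the first factor, and restrict further to $(S_a)^\ell$. The intersection of this group with $\Aut x$ has a diagonal factor for each transposition of $x$ on $\{1,\dots,\ell\}$ and a full factor $S_a$ for each fixed point. The same holds for $y$. If an irreducible representation of $(S_a)^\ell$ has nonzero invariants for both intersections, then its $\ell$ factors are isomorphic and the factor at an end is trivial. So the representation is trivial. Consequently the norm of the block is zero unless $d_\nu\le\ell^{\ell a}\le e^{C\Lambda}$, and in the latter case the bound $1$ for the norm suffices.

For an interior field, $\chi_\lambda(\alpha)/d_\lambda$ is a convex combination of the products $\prod\chi_{\nu_i}(\alpha_i)/d_{\nu_i}$. For a block of $a$ cycles of length $\ell$ we use (F2) and the inequality $d_\nu^{1/\ell-1/m}\le n^{a(1-\ell/m)/2}$.

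For the last assertion use (\ref{blocks}) with two blocks, the flat cycles and the exceptional sheets. Bound the norm of the second block by $1$.
\end{proof}

\subsection{Upper bound for a Hurwitz number}

\begin{theorem}\label{bound}
Let $\Gamma$ be any NEC group and $X=X^\circ$. Consider a set of short fields, each with at most $t$ exceptional sheets. Let $K_{\rm c}$ and $K_{\rm p}$ be the total curvatures of all cycles and of all paths. Then
$$\HH\le(n!)^\mu\, n^{-K_{\rm c}/2-K_{\rm p}}\,e^{C(r+1)\Lambda},$$
where $C$ depends only on upper bounds for the orders and for $(r+1)/\mu$.
\end{theorem}

\begin{proof}
Write $\approx$ for equality up to a factor $e^{O(\Lambda)}$. For $a\le t$ we have $a!\approx n^a$ and $(n-a)!\approx n!\,n^{-a}$. For bounded $h$ and $ha\le n$ we have $h^aa!\approx((ha)!)^{1/h}$.

The automorphism group of a field is a product of wreath products, one for each block. A flat cycle has $m$ automorphisms at an interior point and $2m$ at a boundary point. Suppose that a field has $t'$ exceptional sheets, forming $b$ orbits. Then
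$$|\Aut\alpha|\approx(n!)^{1/m}n^{b-t'/m},\qquad|\Aut\beta|\approx(n!)^{1/(2m)}n^{b-t'/(2m)}.$$
An involution $x$ with $k\le t$ fixed points has $|\Aut x|\approx(n!)^{1/2}n^{k/2}$. The sum of the numbers $k$ over all sides is the number of paths, and there are as many sides as boundary marked points. With (\ref{mu}) this gives
$$M=(n!)^\mu n^{-K_{\rm c}-K_{\rm p}}e^{O(r\Lambda)}.$$

Take $0<\varepsilon<1$ with $(r+1)\varepsilon\le\mu$. By (\ref{trace}), (\ref{rank}) and lemma \ref{field}, the term of index $\lambda$ of the sum in (\ref{sum}) has absolute value at most
$$e^{Cr\Lambda}n^{K_{\rm c}/2}d_\lambda^{-\mu+r\varepsilon}\le e^{Cr\Lambda}n^{K_{\rm c}/2}d_\lambda^{-\varepsilon}.$$
Now apply (F1).
\end{proof}

We shall need a bound that is uniform over the subgroups of $\Gamma$. For Fuchsian groups a bound of this kind appears in \cite{BGLS}.

\begin{corollary}\label{uniform}
There is $C=C(\Gamma)$ such that $s_k(\Delta)\le C^{hk}k^{\mu hk}$ for all $h,k\ge1$ and every subgroup $\Delta\subset\Gamma$ of index $h$.
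\end{corollary}

\begin{proof}
The group $\Delta$ is an NEC group of covolume $2\pi\mu h$. It has at most $rh$ marked points, and their orders divide orders of $\Gamma$. So theorem \ref{bound} applies to $\Delta$ with a constant depending only on $\Gamma$. For $\Delta$-coverings of degree $k$ all curvatures are nonnegative and $\Lambda\le2k$. There are at most $C^{hk}$ sets of fields, and $s_k(\Delta)$ is at most $k$ times the sum of their Hurwitz numbers.
\end{proof}

\section{Gluing of the boundary}
\label{gluing}

Flat paths have no curvature, but their sheets are exceptional. If their number is proportional to $n$, then theorem \ref{bound} loses an exponential factor. In this section most flat paths are turned into flat cycles. The constants depend only on $\Gamma$, and in particular not on the parameter $L$ below.

\subsection{Pieces and seams}

Fix an integer $L$ with $2\le L\le n^{1/4}$. Consider a $\Gamma$-covering of degree $n$ with $u$ singular orbits in total, and put $T=u+n/L$.

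Remove from the boundary graph its singular vertices and the edges adjacent to them. Then remove at most $2rn/L$ further edges so that every component has at most $L$ vertices. The components are circles and arcs, an isolated vertex being counted as an arc. There are at most $u+2rn/L$ arcs. A component with at least one edge is called \textit{a piece}.

All vertices of a piece are flat, so the map to $\partial\Omega$ turns back exactly at the points of even order. Up to isomorphism over $\partial\Omega$, a piece is therefore determined by the image of its first directed edge, by its number of edges, and by whether it is a circle. Hence there are at most $CL$ types of pieces. Discard at most one piece of each type, so that the number of pieces of type $i$ becomes an even number $2w_i$. We make all these choices once for each $\Gamma$-covering. Let $2w'$ of the remaining pieces be arcs and $2w''$ be circles, and put $w=w'+w''$.

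Now divide the pieces of each type into pairs. The number of ways to do so is
\begin{equation}\label{pairings}
\prod_i(2w_i-1)!!\ge\prod_i w_i!\ge\frac{w!}{(CL)^w}.
\end{equation}
For each pair fix an isomorphism over $\partial\Omega$ between its two pieces. Corresponding edges are two fixed points of the same involution $c_i$. Replace them by a transposition, changing $c_0$ and $c_s$ simultaneously when the side is theirs. Leave the other generators unchanged. Relations (\ref{rel1}) still hold, so we get a new covering of degree $n$. The set of transpositions arising from one pair is called \textit{a seam}.

\begin{lemma}\label{glued}
The fields of the new covering are short, have at most $CT$ exceptional sheets, and satisfy $K_{\rm c}/2+K_{\rm p}\ge u/4-w'$. For given $w$, each covering arises from at most $(CnL)^w/w!$ choices of a $\Gamma$-covering and a division of its pieces into pairs.
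\end{lemma}

\begin{proof}
Two corresponding inner vertices of paired pieces are paths of length $m$ that get joined at both ends. They form a flat cycle. Two corresponding extreme vertices of paired arcs get joined at one end. They form a path of length $2m$, of curvature $-1/2$, and there are $2w'$ such paths. All other orbits are unchanged.

A singular orbit of a $\Gamma$-covering has length at most $m/2$, so it contributes at least $1/4$ to $K_{\rm c}/2+K_{\rm p}$. This proves the inequality. The exceptional sheets of the new covering come from the $u$ singular orbits, the isolated vertices, the extreme vertices of arcs, and the discarded pieces. The discarded pieces have at most $CL^2\le Cn/L$ vertices. So there are at most $CT$ exceptional sheets.

In each new flat cycle the two new transpositions occupy opposite positions. Thus a seam can be traced in the new covering from its first transposition, its direction and its length. There are at most $CnL$ such data, and hence at most $(CnL)^w/w!$ possible sets of $w$ seams. The set of seams determines both the original covering and the division into pairs.
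\end{proof}

\subsection{Upper bound for the number of coverings}

\begin{theorem}\label{upper}
For every NEC group $\Gamma$ there are $C,\delta>0$ such that
$$|\Hom(\Gamma,S_n)|\le(n!)^{1+\mu}\exp(Cn^{1-\delta}).$$
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let $Z$ be the number of $\Gamma$-coverings with given $u,w',w''$.

For $t\le CT$ we have
$$\Lambda\le\log(2n)+t\log L+n/L\le CT\log L.$$
There are at most $n^C$ sets of short fields. By lemma \ref{glued} and theorem \ref{bound}, the gluing produces at most $(n!)^{1+\mu}n^{w'-u/4}L^{CT}$ different coverings. Count in two ways the $\Gamma$-coverings equipped with a division of their pieces into pairs. By (\ref{pairings}) and lemma \ref{glued},
$$Z\le(n!)^{1+\mu}\,n^{-u/4}L^{CT}\cdot\frac{(CnL^2)^w\,n^{w'}}{(w!)^2}.$$
Since $w!\ge w'!\,w''!$, the square root of the last fraction is at most
$$(CL^2)^{w'}\,\frac{(n/L)^{w'}}{w'!}\cdot\frac{(CL\sqrt n)^{w''}}{w''!}
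\le(CL^2)^{w'}e^{n/L+CL\sqrt n}\le L^{CT}.$$
Here we used $w'\le CT$ and $L\sqrt n\le n/L$. Thus
$$Z\le(n!)^{1+\mu}\,n^{-u/4}L^{C_0(u+n/L)}$$
with a constant $C_0\ge1$ independent of $L$.

Take $L=\lfloor n^{1/(4C_0)}\rfloor$. Then $Z\le(n!)^{1+\mu}n^{n/(4L)}$. Summing over the $O(n^3)$ triples $(u,w',w'')$ proves the theorem for any $\delta<1/(4C_0)$.
\end{proof}

\section{Coverings with a prescribed defect}
\label{defects}

In this section $\Gamma$ contains reflections and $X=X^\bullet$.

\subsection{Sparse defects}

\textit{A defect} $D$ records the fields of a $\Gamma$-covering apart from its flat cycles. It consists of the following data.
\begin{itemize}
\item At each marked point, a finite list of singular cycles whose lengths divide the order.
\item A graph that is a finite, possibly empty, union of circles, mapped to $\partial\Omega$ as in section \ref{local}. Its edges over each side are numbered. Each vertex over $q$ has a length dividing $m_q$, odd if the map passes through $q$ and even if it turns back.
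\end{itemize}
A degree $n$ is \textit{admissible} for $D$ if at every marked point the listed orbits can be completed to $n$ sheets by flat cycles. Then $D$ and $n$ determine a set of fields, and all coverings with these fields are $\Gamma$-coverings. Let $\HH_n(D)$ and $M_n(D)$ be the corresponding numbers from lemma \ref{formula}. For other $n$ put $\HH_n(D)=0$. From now on constants may depend on $D$.

If $\xi\in X^\bullet$ has $k$ fixed points, then $|\Aut\xi|=2^NN!$ with $2N=n-k$. Hence Stirling's formula gives
\begin{equation}\label{main}
M_n(D)\asymp(n/e)^{\mu n}\,n^{b(D)-\chi(\Omega)/2},\qquad
b(D)=\sum_{\rm cycles}\frac{\ell}{m}-\frac12\sum_{\rm paths}\Big(1-\frac\ell m\Big),
\end{equation}
where the sums are over the orbits listed in $D$.

Fix an integer $R\ge r/\mu$. Call $D$ \textit{sparse} if every arc of its graph that runs from a singular vertex to the next one, possibly the same, has at least $R$ edges. The empty defect is sparse.

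\begin{lemma}\label{exist}
There are finitely many sparse defects such that every large $n$ is admissible for one of them.
\end{lemma}

\begin{proof}
For even $n$ take the empty graph. For odd $n$ take one circle over each contour, as follows. If all orders on the contour are odd, go around it once through flat vertices. Otherwise the points of even order cut the contour into intervals. Run along an interval $2R+1$ times, back and forth, using flat vertices only. Then cross into the next interval through a vertex of length $1$, and continue around the contour. The sparseness condition holds.

This circle passes through each marked point of the contour an odd number of times. So the paths over that point contain an odd number of sheets. In both cases an even number of sheets remains at each $q$. After adding fewer than $m_q$ cycles of length $1$, the remaining number is divisible by $2m_q$. At each $p$ add fewer than $m_p$ cycles of length $1$.
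\end{proof}

\subsection{Representations of bounded level}

Fix $D$ and $j\ge1$. Let $n$ be large and let $\lambda$ have level $j$. Let $\Pi$ be the orthogonal projection of $W_j$ onto a submodule isomorphic to $V_\lambda$. It commutes with $S_n$. By (F4) it annihilates every function that depends on only $j-1$ of the entries of a tuple.

For $\xi\in X^\bullet$ with involution $x$, the orbits of $\Aut\xi$ on $j$-tuples are described by \textit{patterns}. In a pattern, each position is of one of three kinds:
\begin{itemize}
\item it carries the number of a fixed point of $x$, which is then called \textit{used};
\item it is \textit{paired} with another position, and $x$ exchanges the two entries;
\item it is \textit{free}, and $x$ takes the entry outside the tuple.
\end{itemize}
The number of patterns is bounded. The orbit of a pattern $\sigma$ has $\asymp n^{f(\sigma)}$ elements, where $f(\sigma)$ is the number of pairs plus the number of free positions. Let $v(\xi,\sigma)$ be the indicator function of the orbit divided by its norm. These vectors form an orthonormal basis of $P_\xi W_j$, and $gv(\xi,\sigma)=v(g\xi,\sigma)$.

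Let $(\xi,\eta)\in\beta_q$, and let $\sigma,\sigma'$ be patterns for $\xi$ and $\eta$. The used fixed points are ends of paths over $q$. Put
\begin{align*}
\varphi_q(\sigma,\sigma')={}&\tfrac12\,\#\{\text{singular paths with at least one used end}\}\\
&-\tfrac14\,\#\{\text{paths with exactly one used end}\}.
\end{align*}

\begin{lemma}\label{entry}
With $m=m_q$, we have
$$|\langle v(\xi,\sigma),\Pi v(\eta,\sigma')\rangle|\le C\,n^{-j(1-1/m)/2+\varphi_q(\sigma,\sigma')}.$$
\end{lemma}

\begin{proof}
(1) For tuples $I,J$, let $|J\setminus I|$ be the number of entries of $J$ not occurring in $I$. We claim that the matrix of $\Pi$ satisfies
\begin{equation}\label{kernel}
|\Pi(I,J)|\le Cn^{-|J\setminus I|}.
\end{equation}
This is clear if $|J\setminus I|=0$. Otherwise choose an entry of $J$ outside $I$, and let it run over all sheets different from the other entries of $J$. The corresponding matrix elements add up to zero. At least $n-2j$ of these sheets lie outside $I$, and by invariance each of them gives $\Pi(I,J)$. The other sheets, at most $j$ in number, decrease $|J\setminus I|$ by one. The claim follows by induction.

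(2) Suppose that $\sigma$ and $\sigma'$ have no free positions, and let $x,y$ be the involutions of $\xi,\eta$. We must sum (\ref{kernel}) over all $I$ of pattern $\sigma$ and $J$ of pattern $\sigma'$. The normalization contributes $O(n^{-j/2})$, times $n^{1/4}$ for each used end.

On the set $I\cup J$ draw as edges the transpositions of $x$ contained in $I$ and those of $y$ contained in $J$. Draw the used ends as half-edges. The sheets of $I\cap J$ have degree two. The other $2|J\setminus I|$ sheets have degree one, and (\ref{kernel}) assigns the weight $n^{-1/2}$ to each of them. The drawing has boundedly many possible shapes, and each drawing comes from boundedly many pairs $(I,J)$. So it is enough to fix a shape and multiply, over its components, the number of positions by the weight. The components are as follows.
\begin{itemize}
\item A whole cycle has $O(n)$ positions if it is flat and $O(1)$ if it is singular. Its weight is $1$.
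\item A whole path with both ends used has one position and weight $n^{1/2}$.
\item A chain with one used end has one position and weight $n^{1/4-1/2}=n^{-1/4}$.
\item A chain with no used end has $O(n)$ positions and weight $n^{-1}$.
\end{itemize}
Whole flat cycles and whole flat paths contribute $n^{1/(2m)}$ per sheet. They lie in $I\cap J$, so together they contribute $O(n^{j/(2m)})$. Every path with exactly one used end contains a component of the third kind. Hence the remaining components contribute $O(n^{\varphi_q})$, as required.

(3) Now use induction on the number of free positions. Let a position of $\sigma$ be free; the case of $\sigma'$ is symmetric. Consider all patterns $\tilde\sigma$ obtained by giving this position an unused fixed point or by pairing it with another free position. The indicator functions of $\sigma$ and of all the $\tilde\sigma$ add up to a function of the other $j-1$ entries, which $\Pi$ annihilates. Since $f(\tilde\sigma)=f(\sigma)-1$, the vector $\Pi v(\xi,\sigma)$ is a combination of the vectors $\Pi v(\xi,\tilde\sigma)$ with coefficients $O(n^{-1/2})$. Using one more end increases $\varphi_q$ by at most $1/4$. This completes the induction.
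\end{proof}

\begin{lemma}\label{low}
If $D$ is sparse, then the term of the sum in (\ref{sum}) for a partition of level $j$ is $O(n^{-\mu j/2})$.
\end{lemma}

\begin{proof}
Compute the trace in $W_j$, inserting $\Pi$ at every marked point of the contour. This gives
$$\tau(\lambda)=\sum_{\sigma_1,\dots,\sigma_s}\ \prod_{i=1}^s
\langle v(x_{i-1},\sigma_{i-1}),\Pi v(g_ix_i,\sigma_i)\rangle,\qquad\sigma_0=\sigma_s .$$
Fix a pattern for every side of $\Omega$; there are boundedly many ways to do so. The used fixed points form a subgraph of the graph of $D$, with at most $rj$ edges.

Consider a component of this subgraph with $k$ edges. If it is a circle, then it has at most $k/R$ singular vertices. If it is an arc, then it has at most $1+k/R$ singular vertices, and two vertices with exactly one used end. In either case it contributes at most $k/(2R)$ to $\sum_q\varphi_q$. Therefore
$$\sum_q\varphi_q\le\frac{rj}{2R}\le\frac{\mu j}2.$$

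By (F4), $d_\lambda\asymp n^j$ and $\chi_\lambda(\alpha_p)=O(n^{j/m_p})$. Together with lemma \ref{entry} and (\ref{mu}), this bounds the term by $Cn^{-\mu j+\mu j/2}$.
\end{proof}

\subsection{Asymptotics of Hurwitz numbers}

\begin{theorem}\label{asymp}
Let $D$ be a sparse defect, and let $n\to\infty$ through admissible values. Then $\HH_n(D)\sim M_n(D)$, and the proportion of connected coverings among those counted by $\HH_n(D)$ tends to $1$.
\end{theorem}

\begin{proof}
We show that the terms with $\lambda\ne(n)$ in (\ref{sum}) add up to $o(1)$. By (\ref{trace}), (\ref{rank}) and lemma \ref{field} with $r\varepsilon\le\mu/2$, each term has absolute value at most $n^Cd_\lambda^{-\mu/2}$. By (F1), the terms with $d_\lambda\ge n^A$ add up to $O(n^{C-A\mu/4})$. This tends to zero for a suitable $A$.

By (F5), each remaining partition has a first row or a first column of length at least $n-j_0$. There are boundedly many such partitions. In the first case lemma \ref{low} applies. In the second case the term vanishes for large $n$. Indeed, $\Omega$ has a contour, and its group $\Aut x_0$ contains the Young subgroup $(S_2)^N$ with $N=n/2-O(1)$. By Young's rule, $P_{x_0}V_\lambda=0$ unless $\lambda$ has at most $n-N$ rows. This proves the first assertion.

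A disconnected covering is a union of coverings of degrees $k$ and $n-k$, where $1\le k\le n/2$. Their defects $D'$ and $D''$ are obtained by distributing the singular cycles and the circles of $D$ between the two parts, and renumbering the edges in increasing order. These defects are sparse, there are finitely many possibilities for them, and $b(D')+b(D'')=b(D)$. The disconnected coverings contribute at most
$$\sum_{D',D''}\ \sum_{1\le k\le n/2}\HH_k(D')\HH_{n-k}(D'')$$
to $\HH_n(D)$. By the first assertion and (\ref{main}),
$$\frac{\HH_k(D')\HH_{n-k}(D'')}{M_n(D)}\le Ck^C\Big(\frac kn\Big)^{\mu k}n^{-b(D')}.$$
The sum of the right-hand side over $k_0\le k\le n/2$ tends to zero if $k_0$ is a large enough constant.

Finally, let $k<k_0$ and $\HH_k(D')\ne0$. The graph of $D'$ has at most $rk$ edges, and hence at most $rk/R$ singular vertices. Therefore $-b(D')\le rk/(2R)\le\mu k/2$, and the ratio is $O(n^{-\mu k/2})$.
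\end{proof}

\section{Formulas for the numbers of subgroups}
\label{subgroups}

In this section $\Gamma$ is an NEC group that contains reflections, and $2\pi\mu$ is its covolume.

\subsection{All subgroups}

\begin{theorem}\label{growth}
There are $C,\delta>0$ such that for all sufficiently large $n$
$$n^{-C}(n!)^\mu\le s_n(\Gamma)\le(n!)^\mu\exp(Cn^{1-\delta}).$$
\end{theorem}

\begin{proof}
The upper bound follows from theorem \ref{upper}. For the lower bound, take a defect from lemma \ref{exist} for which $n$ is admissible. By theorem \ref{asymp} and (\ref{main}), there are at least $n^{-C}(n!)^{1+\mu}$ connected $X^\bullet$-coverings with this defect. Each $\Gamma$-covering underlies boundedly many of them, because the number of fixed points is bounded.
\end{proof}

\subsection{Maximal subgroups}

\begin{theorem}\label{maximal}
For all but a proportion at most $2^{-\mu n+o(n)}$ of the subgroups of index $n$, the group $\Gamma$ acts on the cosets as $A_n$ or $S_n$. In particular, almost all subgroups of index $n$ are maximal.
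\end{theorem}

\begin{proof}
A non-maximal subgroup of index $n$ lies in a subgroup $\Delta$ of index $h$, where $h$ divides $n$ and $2\le h\le n/2$. Apply corollary \ref{uniform} to $\Gamma$ and to $\Delta$. For given $h$, the number of such subgroups is at most
$$C^hh^{\mu h}\cdot C^n(n/h)^{\mu n}\le C_1^n(n!)^\mu h^{-\mu n/2}.$$
This is at most $2^{-\mu n}(n!)^\mu$ as soon as $h$ exceeds a constant $h_0$.

There are finitely many subgroups $\Delta$ of index $h\le h_0$. Theorem \ref{upper} applies to each of them and gives
$$s_{n/h}(\Delta)\le((n/h)!)^{\mu h}e^{o(n)}=(n!)^\mu h^{-\mu n}e^{o(n)}.$$
So there are at most $2^{-\mu n+o(n)}(n!)^\mu$ non-maximal subgroups of index $n$.

A maximal subgroup gives a primitive action. A primitive subgroup of $S_n$ not containing $A_n$ has order at most $4^n$ \cite{PS}. The group $S_n$ has at most $n^{C\log n}$ conjugacy classes of primitive subgroups \cite{PyS}. Since $\Gamma$ is finitely generated, at most $C^nn!$ homomorphisms $\Gamma\to S_n$ have a primitive image not containing $A_n$. They account for at most $nC^n$ subgroups. It remains to compare these numbers with the lower bound of theorem \ref{growth}.
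\end{proof}

\subsection{Torsion-free subgroups}

Let $m_*$ be the least common multiple of all the numbers $m_p$ and $2m_q$.

\begin{theorem}\label{free}
The index of a torsion-free subgroup of finite index in $\Gamma$ is divisible by $m_*$. As $n\to\infty$ through multiples of $m_*$, the number of torsion-free subgroups of index $n$ is asymptotic to
$$n\,(2\pi n)^{-\chi(\Omega)/2}\Big(\prod_pm_p\prod_qm_q\Big)^{1/2}\Big(\frac ne\Big)^{\mu n}.$$
For almost all of them the quotient surface is non-orientable and the coset action is $A_n$ or $S_n$.
\end{theorem}

\begin{proof}
Every element of finite order in $\Gamma$ is conjugate into one of the groups $\langle z_p\rangle$ or $\langle c_{i-1},c_i\rangle$. A subgroup is therefore torsion-free exactly when these groups act freely on its cosets. This means that its covering has the empty defect. The admissible degrees for that defect are the multiples of $m_*$.

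By theorem \ref{asymp}, the number of torsion-free subgroups is asymptotic to
$$nM_n(\emptyset)=n\,(n!)^{-\chi(\Omega)}\prod_p\frac{n!}{m_p^{n/m_p}(n/m_p)!}
\prod_q\frac{2^{n/2}(n/2)!}{(2m_q)^{n/(2m_q)}\big(n/(2m_q)\big)!}.$$
Stirling's formula gives the stated expression.

This number is at least $n^{-C}(n!)^\mu$. So the subgroups excluded in theorem \ref{maximal} are negligible among the torsion-free ones. A torsion-free subgroup with orientable quotient lies in the orientation-preserving subgroup of index two, and thus is not maximal for $n>2$.
\end{proof}

\begin{example}
Let $1/k+1/l<1/2$, and let $\Gamma$ be generated by the reflections in a triangle with angles $\pi/2$, $\pi/k$, $\pi/l$. Then $\Omega$ is a disc and $\mu=\frac14-\frac1{2k}-\frac1{2l}$.

Torsion-free subgroups of index $n$ correspond to rooted maps with $n/4$ edges on closed surfaces, in which all faces have degree $k$ and all vertices have degree $l$. The surface has Euler characteristic $-\mu n$. The existence of such maps was settled in \cite{EEK}. By theorem \ref{free}, for $n$ divisible by $4$, $2k$ and $2l$, the number of these maps on the non-orientable surface is asymptotic to
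$$\sqrt{\frac{kl\,n}{\pi}}\,\Big(\frac ne\Big)^{\mu n}.$$
For $k=3$ and $l=7$ this is $\sqrt{21n/\pi}\,(n/e)^{n/84}$.
\end{example}

\end{document}
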